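\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GV}{R_{\rm GV}}
\newcommand{\TVZ}{R_{\rm TVZ}}
\newcommand{\NO}{R_{\rm NO}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\bx}{\boldsymbol{x}}

\begin{document}

\title[Asymptotic bounds for codes]{Asymptotic bounds for codes using random labelings of global function fields}
\author{Claude}
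\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha_q(\delta)$ be the best asymptotic rate of $q$-ary codes of relative minimum distance $\delta$. We prove a new lower bound on $\alpha_q(\delta)$ by attaching random words to the elements of a Riemann-Roch space. For a given ratio of rational places to genus, it is never below the bound that Niederreiter and \"Ozbudak obtained from distinguished divisors. It is strictly larger wherever their bound exceeds both the Gilbert-Varshamov bound and their earlier uniform bound. For large squares $q$, the gain at the upper crossing point of the Gilbert-Varshamov and Tsfasman-Vl\u{a}du\c{t}-Zink bounds rises from $O(1/(q^{3/2}\ln q))$ to at least $(1/3-o(1))/(q\ln q)$. The constant field need not have order $q$. As a consequence, the asymptotic Gilbert-Varshamov bound can be exceeded over $\F_{41}$, whereas the smallest alphabet known before had $42$ letters.
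\end{abstract}

\maketitle

\noindent
\emph{Keywords:} Asymptotic bounds, nonlinear codes, global function fields, Gilbert-Varshamov bound, Niederreiter-\"Ozbudak bound.

\medskip
\noindent
2020 \emph{Mathematics Subject Classification:} Primary 94B65, 94B27; Secondary 11R58, 14G50.

\section{Introduction}

Let $Q$ be an alphabet with $q\ge2$ letters. A $q$-ary code of length $n$ is a nonempty set $C\subseteq Q^n$, and $d(C)$ denotes its minimum Hamming distance. For $0\le\delta\le1$, let $\alpha_q(\delta)$ be the supremum of the limits of $n_i^{-1}\log_q|C_i|$, over all sequences of $q$-ary codes $C_i$ of lengths $n_i\to\infty$ with $d(C_i)/n_i\to\delta$. This function is nonincreasing and vanishes for $\delta\ge(q-1)/q$ (see \cite[Section 1.3]{TV}). We therefore assume throughout that $0<\delta<(q-1)/q$.

The benchmark for lower bounds on $\alpha_q$ is the Gilbert-Varshamov bound
\begin{equation}\label{GV}
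\alpha_q(\delta)\ge\GV(\delta):=1-\delta\log_q(q-1)-E(\delta),
\end{equation}
where $E(x)=-x\log_qx-(1-x)\log_q(1-x)$. For prime powers $q$, Tsfasman, Vl\u{a}du\c{t}, and Zink \cite{TVZ} showed that
\begin{equation}\label{TVZ}
\alpha_q(\delta)\ge1-\delta-\frac1{A(q)}.
\end{equation}
Here $A(q)$ is the upper limit, as the genus grows, of the ratio of the number of rational places to the genus for global function fields with full constant field $\F_q$. One has $0<A(q)\le\sqrt q-1$, with equality on the right for squares $q$. For squares $q\ge49$, the line (\ref{TVZ}) lies above the curve (\ref{GV}) between two crossing points.

Vl\u{a}du\c{t} \cite{V} and Xing \cite{X1} improved both bounds near these points by choosing the divisor class of the code carefully. Nonlinear constructions of Elkies \cite{E1,E2} and Xing \cite{X2} gave gains that do not depend on $\delta$. The best bound of this kind (see the survey \cite[Section 4.4]{CR}) is
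\begin{equation}\label{NO1}
\alpha_q(\delta)\ge1-\delta-\frac1{A(q)}+\log_q\Bigl(1+\frac1{q^3}\Bigr).
\end{equation}
It is due to Niederreiter and \"Ozbudak \cite{NO1}, and a second proof is due to Stichtenoth and Xing \cite{SX}. In \cite{NO2,NO3}, Niederreiter and \"Ozbudak combined their construction with distinguished divisors and went beyond (\ref{NO1}) for some $\delta$. Related refinements were given by Maharaj \cite{M} and by Yang and Qi \cite{YQ}. In another direction, Zinoviev and Litsyn \cite{ZL} exceeded (\ref{GV}) for all $q\ge46$ by reducing the alphabet of an algebraic-geometry code. Cohen and Manket \cite{CM} recently reached $q=42$; we know their work through the account in \cite{YZ}.

In this paper we improve the main theorem of \cite{NO3}. Our general bound is Theorem \ref{main}. For every prime power $q$ and every real $s>0$ it gives
\begin{equation}\label{new}
\begin{split}
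\alpha_q(\delta)\ge{}&\frac1{1+s}\Bigl(\GV(\delta)+(1-\delta)\log_q\frac{q-q^{-s}}{q-1}\Bigr)\\
&+\frac s{1+s}\Bigl(1-\delta-\frac1{A(q)}+\log_q\Bigl(1+\frac1{qM^{2/s}}\Bigr)\Bigr),
\end{split}
\end{equation}
where $M=1+(1-\delta)q(q^s-1)/(q-1)$. The limits $s\to0$ and $s\to\infty$ are (\ref{GV}) and (\ref{NO1}). We show that the bound obtained in \cite{NO3} from the rational places is at most the supremum of (\ref{new}) over $s$, and that it is strictly smaller whenever it exceeds (\ref{GV}) and (\ref{NO1}) (Theorem \ref{comparison}). At the upper crossing point, the gain grows by a factor of order at least $\sqrt q$ (Proposition \ref{largeq}). Theorem \ref{main} also applies to constant fields of order different from $q$. In this way we obtain (Corollary \ref{fortyone})
\[
\alpha_{41}(\delta)>\GV(\delta)\qquad\text{for }0.43\le\delta\le0.47.
\]

One would most like to improve (\ref{NO1}) for all $\delta$. We get a gain independent of $\delta$ when the function fields have many places of higher degree, and also for alphabet reduction (Corollary \ref{uniform}). For squares $q$, however, we do not improve (\ref{NO1}) in the middle of the interval between the crossing points. Our codes are nonlinear, and the proof is not constructive.

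The method builds on the averaging over divisor classes in \cite{V,X1}, on Elkies' use of the projective line \cite{E1}, and on the replacement of poles by ordinary letters in \cite{SX}. Such a replacement creates agreements between codewords which do not come from zeros of a function. In \cite{NO1,SX} every pair of codewords is charged the largest possible loss. We instead count the pairs that really are too close and delete one word from each. The parameter $s$ plays the same role as the parameter in Gallager's expurgated bound.

Section \ref{sec2} contains the construction for a single function field, and Section \ref{sec3} estimates its parameters in a sequence of function fields. The main results are proved in Section \ref{sec4} and compared with those of \cite{NO3} in Section \ref{sec5}. Numerical examples are collected in Section \ref{sec6}.

\section{The Basic Code Construction}\label{sec2}

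Let $\ell$ be a prime power, not necessarily equal to $q$, and fix a real number $s>0$. Let $F$ be a global function field with full constant field $\F_\ell$, genus $g$, and class number $h$. The standard facts on function fields that we use can be found in \cite{S}.

For a place $P$, let $F_P$ be the completion, $O_P$ its valuation ring, and $v_P$ the normalized valuation. Put $N_P=\ell^{\deg P}$ and $|x|_P=N_P^{-v_P(x)}$. We normalize the Haar measure of $F_P$ by $\vol(O_P)=1$. Fix a finite nonempty set $T$ of places, and put
\[
D=\sum_{P\in T}P,\qquad F_T=\prod_{P\in T}F_P,\qquad U=\prod_{P\in T}O_P^*.
\]
We embed $F$ diagonally in $F_T$ and write $|x|=\prod_{P\in T}|x_P|_P$ for $x\in F_T$. Finally, let
\begin{equation}\label{K}
t=\ell^{-1-s},\qquad K=\frac{(\ell-1)\exp\bigl(3\sqrt{2g+\deg D}\bigr)}{(1-t)(1-\ell t)}.
\end{equation}

The first lemma is a variant of the class number estimate of Tsfasman \cite{T}.

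\begin{lemma}\label{zeta}
If $D_2$ runs through the divisors $D_2\ge0$ with support disjoint from $T$, then
\[
\frac{\ell-1}{h\vol(U)}\sum_{D_2}t^{\deg D_2}\le K\ell^{-g}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the $L$-polynomial of $F$, and put $L_T(z)=L(z)\prod_{P\in T}(1-z^{\deg P})$. The Euler product and the functional equation give
\[
\sum_{D_2}t^{\deg D_2}=\frac{L_T(t)}{(1-t)(1-\ell t)},\qquad h\vol(U)=\ell^gL_T(1/\ell).
\]
Let $a_m$ be the sum of $\deg P$ over all places whose degree divides $m$, and let $b_m$ be the same sum restricted to $T$. By the Hasse-Weil bound, $|\ell^m+1-a_m|\le2g\ell^{m/2}$. Hence the series for $\ln L_T(z)$ converges at $z=t$ and at $z=1/\ell$, and
\[
\ln\frac{L_T(t)}{L_T(1/\ell)}=\sum_{m\ge1}(\ell^m+1-a_m+b_m)\,\frac{\ell^{-m}-t^m}m.
\]
The expression in parentheses is at most $2\ell^m$, since $b_m\le a_m$. It is also at most $(2g+\deg D)\ell^{m/2}$. Using the geometric mean of these two bounds, we see that the series is at most
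\[
\sqrt{2(2g+\deg D)}\sum_{m\ge1}\frac{2^{-m/4}}m\le3\sqrt{2g+\deg D}.\qedhere
\]
\end{proof}

For an integer $r$ there are $h$ divisor classes of degree $r$. By weak approximation, they have representatives $G_1,\ldots,G_h$ with supports disjoint from $T$. For such a representative $G$, let
\[
\Lambda(G)=\{f\in F^*:\ v_P(f)\ge-v_P(G)\text{ for all }P\notin T\}.
\]
The next lemma is a mean value estimate of Minkowski-Hlawka type.

\begin{lemma}\label{mean}
Choose $G\in\{G_1,\ldots,G_h\}$ and $u\in U$ uniformly and independently. Then every Borel function $\varphi\ge0$ on $F_T$ satisfies
\[
\mathbf E\sum_{f\in\Lambda(G)}\varphi(uf)\le K\ell^{(1+s)r-g}\int_{F_T}\varphi(z)|z|^s\,dz.
\]
\end{lemma}

\begin{proof}
For $f\in\Lambda(G_j)$ write $G_j+(f)=D_1+D_2$, where $D_1$ is supported in $T$ and $D_2\ge0$ is supported outside $T$. Each such pair $(D_1,D_2)$ of total degree $r$ arises from exactly $\ell-1$ pairs $(j,f)$. The element $uf$ is uniformly distributed on
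\[
S(D_1)=\{z\in F_T:\ v_P(z_P)=v_P(D_1)\text{ for all }P\in T\},
\]
a set of measure $\ell^{-\deg D_1}\vol(U)$. The expectation therefore equals
\[
\frac{\ell-1}{h\vol(U)}\sum_{\deg D_1+\deg D_2=r}\ \int_{S(D_1)}\ell^{\deg D_1}\varphi(z)\,dz.
\]
On $S(D_1)$ we have $|z|=\ell^{-\deg D_1}$, so that $\ell^{\deg D_1}=\ell^{(1+s)r}t^{\deg D_2}|z|^s$. We insert this and then drop the condition on the degrees. The sets $S(D_1)$ are disjoint, and so Lemma \ref{zeta} gives the result.
\end{proof}

\begin{definition}\label{labeling}
A \emph{labeling} of length $n$ is a Borel function $w:F_T\times Q^n\to[0,1]$ with compact support such that $\sum_cw(x,c)\le1$ for all $x$. For a real number $d>0$ we put
\begin{align*}
V(w)&=\sum_c\int w(x,c)\,dx,\\
W_d(w)&=\sum_{d_H(c,c')<d}\iint w(x,c)\,w(x',c')\,|x-x'|^s\,dx\,dx',
\end{align*}
where $d_H$ is the Hamming distance. If $V(w)>0$, then $0<W_d(w)<\infty$.
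\end{definition}

\begin{theorem}\label{basic}
Let $w$ be a labeling of length $n$ with $V(w)>0$, and let $d>0$. Then there is a code $C\subseteq Q^n$ in which distinct words have distance at least $d$ and for which
\[
(2|C|)^{1+s}\ge\frac{V(w)^{2+s}}{K\ell^{sg}\,W_d(w)}.
\]
\end{theorem}

\begin{proof}
Write $V=V(w)$ and $W=W_d(w)$. Let $r$ be the largest integer with
\begin{equation}\label{choice}
K\ell^{(1+s)r-g}W\le V.
\end{equation}
Take an integer $m$ so large that $r+m\deg D\ge2g-1$ and that $w(x,c)=0$ for all $x$ outside the compact group
\[
B=\{x\in F_T:\ v_P(x_P)\ge-m\text{ for all }P\in T\}.
\]
Choose $G$ and $u$ as in Lemma \ref{mean}, and choose $b\in B$ uniformly and independently of them. By the Riemann-Roch theorem, the Riemann-Roch space $\mathcal L=\mathcal L(G+mD)\subseteq B$ has exactly $\ell^{r+1-g}\vol(B)$ elements.

Now, independently for each $f\in\mathcal L$, we give $f$ the label $c\in Q^n$ with probability $w(uf+b,c)$. With the remaining probability, $f$ gets no label. Since $uf+b$ is uniform on $B$, the expected number of labeled elements is $\ell^{r+1-g}V$.

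Call two distinct labeled elements a bad pair if their labels have distance less than $d$. Put
\[
\varphi(z)=\sum_{d_H(c,c')<d}\int w(x,c)\,w(x+z,c')\,dx.
\]
Given $G$ and $u$, two elements $f_0$ and $f_0+f$ of $\mathcal L$ with $f\ne0$ form a bad pair with probability $\varphi(uf)/\vol(B)$. We have $\mathcal L\setminus\{0\}\subseteq\Lambda(G)$ and $\int\varphi(z)|z|^sdz=W$. By Lemma \ref{mean} and (\ref{choice}), the expected number of unordered bad pairs is thus at most
\[
\tfrac12\ell^{r+1-g}\,K\ell^{(1+s)r-g}W\le\tfrac12\ell^{r+1-g}V.
\]
Hence, for some outcome, at least $\frac12\ell^{r+1-g}V$ labeled elements remain after one member of each bad pair is deleted. Their labels have mutual distances at least $d$; in particular they are distinct. Let $C$ be the set of these labels. The maximality of $r$ gives $\ell^{(1+s)(r+1)}>\ell^gV/(KW)$, and the bound on $|C|$ follows.
\end{proof}

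\section{Asymptotic Estimates for a Family of Labelings}\label{sec3}

We now choose labelings in which each letter is drawn according to the value of a function at one rational place. We begin with a local computation.

Let $P$ be a place and $N=N_P$. For $x\in F_P$ put $\|x\|_P=\max(1,|x|_P)$. Let $\bar x\in\PP^1(\F_N)=\F_N\cup\{\infty\}$ be the residue class of $x$, where $\bar x=\infty$ if $x\notin O_P$. For $a\in\PP^1(\F_N)$, let $\nu_a$ be the measure with density $N\|x\|_P^{-2}$ on the set $\{x:\bar x=a\}$. We also put
\[
\chi_P(x,x')=\frac{|x-x'|_P}{\|x\|_P\|x'\|_P},\qquad \kappa(N)=\frac{N-1}{N^{1+s}-1}<1,
\]
and we abbreviate $\kappa=\kappa(\ell)$. The symbol $[a=a']$ stands for $1$ if $a=a'$ and for $0$ otherwise.

\begin{lemma}\label{local}
Each $\nu_a$ is a probability measure for which $\log_q\|x\|_P$ is integrable, and
\[
\iint\chi_P(x,x')^s\,d\nu_a(x)\,d\nu_{a'}(x')=\kappa(N)^{[a=a']}.
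\]
\end{lemma}

\begin{proof}
For $a\ne\infty$, the measure $\nu_a$ is the uniform distribution on a coset of the maximal ideal. Under $\nu_0$, the valuation equals $j\ge1$ with probability $(N-1)N^{-j}$. The map $x\mapsto1/x$ preserves $\chi_P$, and it carries $\nu_0$ to $\nu_\infty$ because its derivative has absolute value $|x|_P^{-2}$. This proves the first assertion. It also shows that for $a=a'$ the integral is $\sum_{j\ge1}(N-1)N^{-j-sj}=\kappa(N)$. For $a\ne a'$ the integrand is identically $1$.
\end{proof}

\begin{definition}\label{defI}
Let $\mu$ be a probability distribution on $\PP^1(\F_\ell)\times Q$, with support $\Omega$. We write elements of $\Omega$ as $\omega=(a,y)$ and $\omega'=(a',y')$. Let $\mu_1$ be the distribution of $a$, and let $H(\mu_1)=-\sum_a\mu_1(a)\log_q\mu_1(a)$. For a probability distribution $\pi$ on $\Omega\times\Omega$ put
\[
J(\pi)=\sum_{\omega,\omega'}\pi(\omega,\omega')\log_q\frac{\pi(\omega,\omega')}{\mu(\omega)\mu(\omega')\kappa^{[a=a']}}.
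\]
We define $I_{\mu,s}(\delta)$ to be the minimum of $J(\pi)$ over those $\pi$ which have both marginals equal to $\mu$ and satisfy $\pi(y\ne y')\le\delta$.
\end{definition}

We work under the hypothesis of \cite[Section 6]{NO3}, with $\F_\ell$ in place of $\F_q$.

\begin{description}
\item[Assumption 1] We are given global function fields $F_i$ with full constant field $\F_\ell$, of genus $g_i\to\infty$ and with $n_i$ rational places, such that $n_i/g_i\to\gamma>0$. For each $k\ge2$, the number $\gamma_k\ge0$ satisfies $\liminf_{i\to\infty} B_{i,k}/g_i\ge\gamma_k$, where $B_{i,k}$ counts the places of $F_i$ of degree $k$.
\end{description}

One can always take $\gamma=A(\ell)$ and $\gamma_k=0$ for all $k\ge2$. The places of higher degree will contribute through the positive numbers
\begin{equation}\label{eta}
\eta_s(N)=s\log_q\Bigl(1+\frac1N\Bigr)+\log_q\frac{N+1}{N+\kappa(N)}.
\end{equation}

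\begin{proposition}\label{estimate}
Under Assumption 1, fix $\mu$ and an integer $k_0\ge1$. Then there are sets $T_i$ of places of $F_i$, of total degree $O(n_i)$, and labelings $w_i$ of length $n_i$ such that
\[
\liminf_{i\to\infty}\frac1{n_i}\log_q\frac{V(w_i)^{2+s}}{W_{\delta n_i}(w_i)}
\ge I_{\mu,s}(\delta)+s\bigl(H(\mu_1)-\log_q\ell\bigr)+\frac1\gamma\sum_{k=2}^{k_0}\gamma_k\eta_s(\ell^k).
\]
\end{proposition}

\begin{proof}
We omit the index $i$. Let $T'$ be the set of the $n$ rational places. Let $T''$ consist of $(\gamma_k/\gamma+o(1))n$ places of degree $k$ for each $2\le k\le k_0$, and put $T=T'\cup T''$. The coordinates of $Q^n$ are indexed by $T'$.

We draw a random pair $(x,c)\in F_T\times Q^n$, independently at the different places. For $P\in T'$ choose $(a_P,c_P)$ according to $\mu$. For $P\in T''$ choose $a_P\in\PP^1(\F_{N_P})$ uniformly. In both cases choose $x_P$ according to $\nu_{a_P}$. With $\|x\|=\prod_{P\in T}\|x_P\|_P$, the density of $(x,c)$ is
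\[
p(x,c)=\|x\|^{-2}\prod_{P\in T'}\ell\,\mu(\bar x_P,c_P)\prod_{P\in T''}\frac{N_P}{N_P+1}.
\]
By the weak law of large numbers, there are a constant $\tau\ge0$ and numbers $\epsilon=o(1)$ such that the following conditions hold together with probability at least $1/2$:
\begin{itemize}
\item[(i)] the empirical distribution of the pairs $(\bar x_P,c_P)$, $P\in T'$, is supported in $\Omega$ and differs from $\mu$ by at most $\epsilon$ at each point;
\item[(ii)] $\bigl|\log_q\|x\|-\tau n\bigr|\le\epsilon n$.
\end{itemize}
The set $\mathcal T$ of pairs satisfying (i) and (ii) is compact. The sum $\sum_{c'}p(x,c')$ is given by the formula for $p$ with $\mu_1(\bar x_P)$ in place of $\mu(\bar x_P,c_P)$. Hence there is a number $\Theta$ with
\begin{equation}\label{Theta}
\log_q\Theta=n\bigl(2\tau+H(\mu_1)-\log_q\ell\bigr)+\sum_{P\in T''}\log_q\Bigl(1+\frac1{N_P}\Bigr)+o(n)
\end{equation}
such that $\sum_{c'}p(x,c')\le1/\Theta$ for all $(x,c)\in\mathcal T$. Put $w=\Theta p$ on $\mathcal T$ and $w=0$ elsewhere. Then $w$ is a labeling and $V(w)\ge\Theta/2$.

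To bound $W_{\delta n}(w)$, take two independent copies $(x,c)$ and $(x',c')$. If both satisfy (ii), then
\[
|x-x'|^s\le q^{2s(\tau+\epsilon)n}\prod_{P\in T}\chi_P(x_P,x_P')^s.
\]
After using this inequality we drop condition (ii). We then condition on all $a_P,a'_P,c_P,c'_P$ and apply Lemma \ref{local}. This gives
\begin{equation}\label{W}
W_{\delta n}(w)\le\Theta^2q^{2s(\tau+\epsilon)n}\prod_{P\in T''}\frac{N_P+\kappa(N_P)}{N_P+1}\ \sum_\pi\Pr(\pi)\,\kappa^{n\pi(a=a')}.
\end{equation}
Here $\Pr(\pi)$ is the probability that $n$ independent samples from $\mu\times\mu$ have empirical distribution $\pi$. The sum runs over the empirical distributions $\pi$ whose marginals are within $\epsilon$ of $\mu$ and which satisfy $\pi(y\ne y')\le\delta$.

The sum has at most $(n+1)^{|\Omega|^2}$ terms. The standard bound
\[
\log_q\Pr(\pi)\le-n\sum_{\omega,\omega'}\pi(\omega,\omega')\log_q\frac{\pi(\omega,\omega')}{\mu(\omega)\mu(\omega')}
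\]
(see \cite[Section 11.1]{CT}) shows that the term of $\pi$ is at most $q^{-nJ(\pi)}$. The function $J$ is continuous, and every limit point of such distributions $\pi$ as $n\to\infty$ is admissible in Definition \ref{defI}. By compactness, the sum is at most $q^{-nI_{\mu,s}(\delta)+o(n)}$. We now combine $V(w)\ge\Theta/2$ with (\ref{Theta}) and (\ref{W}). The terms containing $\tau$ cancel, and the proposition follows.
\end{proof}

\section{Asymptotic Bounds for Codes}\label{sec4}

We come to the main results. Under Assumption 1 we write
\[
\Gamma_s=\frac1\gamma\sum_{k\ge2}\gamma_k\eta_s(\ell^k)\ge0,
\]
with $\eta_s$ as in (\ref{eta}). Recall that $\kappa=(\ell-1)/(\ell^{1+s}-1)$.

\begin{theorem}\label{main}
Let $q\ge2$ be an integer and $\ell$ a prime power. Under Assumption 1, every $s>0$ and every probability distribution $\mu$ on $\PP^1(\F_\ell)\times Q$ satisfy
\[
(1+s)\,\alpha_q(\delta)\ge I_{\mu,s}(\delta)+s\Bigl(H(\mu_1)-\Bigl(1+\frac1\gamma\Bigr)\log_q\ell\Bigr)+\Gamma_s.
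\]
\end{theorem}

\begin{proof}
It suffices to prove this with the series $\Gamma_s$ cut off at an arbitrary $k_0$, and we may assume that the right-hand side is then positive. Apply Theorem \ref{basic} with $d=\delta n_i$ to the labelings of Proposition \ref{estimate}. By (\ref{K}) we have $\log_qK=O(\sqrt{n_i})$, and $g_i/n_i\to1/\gamma$. We obtain codes $C_i$ of length $n_i$ with $d(C_i)\ge\delta n_i$ for which $(1+s)\liminf_i n_i^{-1}\log_q|C_i|$ is at least the right-hand side. Pass to a subsequence along which the rate and the relative distance converge, and use the monotonicity of $\alpha_q$.
\end{proof}

The next lemma gives explicit lower bounds on the minimum $I_{\mu,s}(\delta)$.

\begin{lemma}\label{dual}
Let $\phi$ be a positive function on $\Omega$, let $\lambda\ge1$, and put
\[
Z=\sum_{\omega,\omega'}\phi(\omega)\phi(\omega')\kappa^{[a=a']}\lambda^{[y=y']}.
\]
Then
\[
I_{\mu,s}(\delta)\ge(1-\delta)\log_q\lambda-\log_qZ+2\sum_\omega\mu(\omega)\log_q\frac{\phi(\omega)}{\mu(\omega)}.
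\]
\end{lemma}

\begin{proof}
The terms of $Z$, divided by $Z$, form a probability distribution $\pi_0$ on $\Omega\times\Omega$. For an admissible $\pi$, Gibbs' inequality gives
\[
0\le\sum\pi\log_q\frac\pi{\pi_0}=J(\pi)+\log_qZ-2\sum\mu\log_q\frac\phi\mu-\pi(y=y')\log_q\lambda.
\]
It remains to note that $\pi(y=y')\ge1-\delta$.
\end{proof}

We apply the lemma with the numbers
\[
\lambda_0=\frac{(q-1)(1-\delta)}\delta>1,\qquad Z_0=\frac{q-1+\lambda_0}q=\frac{q-1}{q\delta},
\]
which satisfy
\begin{equation}\label{GVid}
(1-\delta)\log_q\lambda_0-\log_qZ_0=\GV(\delta).
\end{equation}
In our first choice of $\mu$, the points of $\PP^1(\F_\ell)$ that have no letter of their own receive a random letter.

\begin{corollary}\label{explicit}
Under Assumption 1, let $q\le\ell+1$ and $s>0$, and put $M=\delta+(1-\delta)/\kappa$. Then
\begin{align*}
(1+s)\,\alpha_q(\delta)\ge{}&\GV(\delta)-(1-\delta)\log_q\kappa+\Gamma_s\\
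&+s\Bigl(1-\Bigl(1+\frac1\gamma\Bigr)\log_q\ell+\log_q\Bigl(1+\frac{\ell+1-q}{qM^{2/s}}\Bigr)\Bigr).
\end{align*}
In particular, (\ref{new}) holds for every prime power $q$.
\end{corollary}

\begin{proof}
Regard $Q$ as a subset of $\PP^1(\F_\ell)$, and put
\[
j=\ell+1-q,\qquad \xi=\frac j{qM^{2/s}},\qquad \epsilon=\frac\xi{1+\xi}.
\]
For $y\in Q$ and $a\notin Q$ define
\[
\mu(y,y)=\frac{1-\epsilon}q,\quad \mu(a,y)=\frac\epsilon{jq},\quad
\phi(y,y)=\frac1q,\quad \phi(a,y)=\frac\xi{Mjq},
\]
and let $\mu$ vanish elsewhere. Take $\lambda=\lambda_0/\kappa$. The pairs $(\omega,\omega')$ with $a,a'\in Q$ contribute $Z_0$ to $Z$. Since $\kappa<1$, the other pairs contribute at most
\[
\Bigl(\frac{2\xi}M+\frac{\xi^2}{M^2}\Bigr)\frac{q-1+\lambda}q=\Bigl(2\xi+\frac{\xi^2}M\Bigr)Z_0.
\]
As $M\ge1$, we get $Z\le(1+\xi)^2Z_0$. Moreover, $\sum\mu\log_q(\phi/\mu)=\log_q(1+\xi)-\epsilon\log_qM$. Lemma \ref{dual} and (\ref{GVid}) now give
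\[
I_{\mu,s}(\delta)\ge\GV(\delta)-(1-\delta)\log_q\kappa-2\epsilon\log_qM.
\]
On the other hand,
\[
H(\mu_1)=1+\log_q(1+\xi)+\frac{2\epsilon}s\log_qM.
\]
The terms with $\epsilon$ cancel when these formulas are inserted in Theorem \ref{main}. For (\ref{new}) take $\ell=q$ and $\gamma=A(q)$.
\end{proof}

\begin{corollary}\label{uniform}
Under Assumption 1, for $q\le\ell+1$ we have
\[
\alpha_q(\delta)\ge1-\Bigl(\delta+\frac1\gamma\Bigr)\log_q\ell+\log_q\Bigl(1+\frac{\ell+1-q}{q\ell^2}\Bigr)+\frac1\gamma\sum_{k\ge2}\gamma_k\log_q\Bigl(1+\frac1{\ell^k}\Bigr).
\]
\end{corollary}

\begin{proof}
Divide by $1+s$ in Corollary \ref{explicit} and let $s\to\infty$. Both $\kappa^{-1/s}$ and $M^{1/s}$ tend to $\ell$, and $\eta_s(N)\ge s\log_q(1+1/N)$.
\end{proof}

\begin{remark}
For $\ell=q$, Corollary \ref{uniform} adds its last sum to the bound of \cite{NO1} for the given function fields, for every $\delta$. For $q<\ell$, reducing the alphabet in (\ref{NO1}) yields the term $\log_q(1+\ell^{-3})$, and the corollary replaces $\ell^{-3}$ by a number more than $\ell+1-q$ times as large. For $q=\ell+1$ and $\gamma_k=0$ it is the bound of Elkies \cite{E1}. The cases $q=\ell\pm1$ were studied by Xing \cite{X3}.
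\end{remark}

In our second choice of $\mu$, all surplus points of $\PP^1(\F_\ell)$ share a single letter.

\begin{corollary}\label{oneletter}
Under Assumption 1, let $q\le\ell+1$ and $s>0$. Put $j=\ell+2-q$ and $\beta=(j-1)/(jq)$. Then
\begin{align*}
(1+s)\,\alpha_q(\delta)\ge{}&\GV(\delta)-(1-\delta)\log_q\bigl(\beta+(1-\beta)\kappa\bigr)+\Gamma_s\\
&+s\Bigl(1-\Bigl(1+\frac1\gamma\Bigr)\log_q\ell+\frac{\log_qj}q\Bigr).
\end{align*}
\end{corollary}

\begin{proof}
Split $\PP^1(\F_\ell)$ into $q-1$ single points and one set of $j$ points, and index these $q$ parts by $Q$. Let $\mu$ be the distribution of $(a,y)$, where $y$ is uniform in $Q$ and $a$ is uniform in the part with index $y$. Then $H(\mu_1)=1+q^{-1}\log_qj$.

Two independent samples from $\mu$ have $y=y'$ with probability $1/q$. Given this event, they have $a\ne a'$ with probability $\beta$. Thus for $\phi=\mu$ and $\lambda=\lambda_0/(\beta+(1-\beta)\kappa)$ we have $Z=Z_0$. Now apply Lemma \ref{dual}, (\ref{GVid}), and Theorem \ref{main}.
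\end{proof}

\begin{corollary}\label{fortyone}
For $q=41$ and $0.43\le\delta\le0.47$ we have $\alpha_q(\delta)>\GV(\delta)$.
\end{corollary}

\begin{proof}
In Corollary \ref{oneletter} take $\ell=49$, $\gamma=A(49)=6$, and $\gamma_k=0$. The resulting lower bound on $\alpha_q(\delta)$ is a smooth function of $s\ge0$ with value $\GV(\delta)$ at $s=0$. At this point $\kappa=1$ and $d\kappa/ds=-\frac{49}{48}\ln49$. So the derivative of the bound at $s=0$ is $\Phi_q(\delta)/\ln q$, where
\begin{equation}\label{Phi}
\Phi_q(\delta)=E(\delta)\ln q+\delta\ln(q-1)+(1-\delta)(1-\beta)\frac{49}{48}\ln49-\frac76\ln49+\frac{\ln j}q.
\end{equation}
For $q=41$ we have $j=10$ and $\beta=9/410$. Furthermore $\ln40=3.688879\ldots$ and
\[
(1-\beta)\frac{49}{48}\ln49=3.885689\ldots,\qquad \frac76\ln49-\frac{\ln10}{41}=4.484296\ldots.
\]
The values of $E(\delta)\ln q$ at $0.43$ and $0.47$ are $0.683314\ldots$ and $0.691346\ldots$. Hence $\Phi_{41}(0.43)>7\cdot10^{-5}$ and $\Phi_{41}(0.47)>2\cdot10^{-4}$. Since $\Phi_{41}$ is concave, it is positive on the whole interval, and a small $s>0$ gives the result.
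\end{proof}

\section{Comparison with the Bound from Distinguished Divisors}\label{sec5}

In this section Assumption 1 holds with $\ell=q$, and we take $\gamma_k=0$ for $k\ge2$, as is done in all examples of \cite{NO3} (see Remark \ref{higher} for the reason). Put
\[
\TVZ(\delta)=1-\delta-\frac1\gamma,\qquad \Delta=\frac1\gamma+\log_q\frac q{q-1}-E(\delta).
\]
Corollary \ref{explicit} then says that $\alpha_q(\delta)\ge R_s(\delta)$, where
\begin{equation}\label{Rs}
R_s(\delta)=\TVZ(\delta)+\frac{\Delta+(1-\delta)\log_q(1-q^{-1-s})+s\log_q(1+q^{-1}M^{-2/s})}{1+s}
\end{equation}
and $M$ is as in (\ref{new}). Let $\tR_s(\delta)$ be the same expression with $q^{-3}$ in place of $q^{-1}M^{-2/s}$. Both functions extend continuously to $s\in[0,\infty]$, with
\[
R_0=\tR_0=\GV,\qquad R_\infty=\tR_\infty=\TVZ+\log_q(1+q^{-3}).
\]

We recall what we need about the bound of \cite[Theorem 6.3]{NO3}. It depends on a tuple $\bx=(x_1,\ldots,x_m)$ of nonnegative numbers with $2\sum_j(j+1)x_j<1-\delta$. Put $\xi=\sum_jx_j$ and $H_0=-\sum_j(x_j/\xi)\log_q(x_j/\xi)$, with $H_0=0$ if $\xi=0$. The bound is
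\begin{equation}\label{NO3}
\TVZ(\delta)+\rho+\psi,\qquad\text{where }\ \rho=E(\xi)+\xi H_0+\xi\log_q(q-1)-\sum_j(j+3)x_j,
\end{equation}
and where $\psi\ge0$ is the number $\Psi/\gamma$ of \cite[Definition 6.2]{NO3}. If $\psi\ne0$, then $\psi$ is determined by the condition that the maximum of a certain function $S$ equals $1/\gamma+\log_q(q/(q-1))$; see \cite[Definitions 5.6 and 5.8]{NO3}. We use only the value of $S$ at one admissible point, which in the notation of \cite{NO3} is $x=0$, $t_j=2x_j$. With $b=1-\delta-2\xi$ and $z=2\xi/(1-\delta)$, this value gives
\begin{equation}\label{NOcond}
(1-\delta)E(z)+2\xi H_0+\Sigma\le\Delta,
\end{equation}
where
\[
\Sigma=\begin{cases}(b+\psi)\,E\bigl(b/(b+\psi)\bigr)&\text{if }\psi/(b+\psi)\le1/q,\\
b+\psi-b\log_q(q-1)&\text{otherwise}.\end{cases}
\]
Let $\NO(\delta)$ be the supremum of (\ref{NO3}) over all $m$ and $\bx$.

\begin{lemma}\label{upper}
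We have $\NO(\delta)\le\max_{0\le s\le\infty}\tR_s(\delta)$.
\end{lemma}

\begin{proof}
The number $E(\xi)+\xi H_0$ is the entropy of $(1-\xi,x_1,\ldots,x_m)$. Gibbs' inequality therefore gives
\begin{equation}\label{rho}
\rho\le\log_q\Bigl(1+\sum_{j\ge1}(q-1)q^{-j-3}\Bigr)=\log_q(1+q^{-3}).
\end{equation}
This settles the case $\psi=0$.

Let $\psi>0$, and define $s\ge0$ by $q^{-1-s}=\min\{\psi/(b+\psi),1/q\}$. In both cases of the definition of $\Sigma$ we have $\Sigma=(1+s)\psi-b\log_q(1-q^{-1-s})$. So (\ref{NOcond}) implies
\[
(1+s)\psi\le\Delta+(1-\delta)\log_q(1-q^{-1-s})-\rho',
\]
where $\rho'=(1-\delta)E(z)+2\xi H_0+2\xi\log_q(1-1/q)$.

We claim that $\rho'\ge\rho$. This is clear for $\xi=0$, so let $\xi>0$. The condition on $\bx$ gives $z<1/2$. By concavity, $-(1-z)\ln(1-z)\ge z\ln2$ on $[0,1/2]$, and so $E(z)\ge z\log_q(2/z)$. Using $1-\delta>1/q$, we get
\[
(1-\delta)E(z)\ge2\xi\log_q\frac2z\ge\xi\log_q\frac8z\ge\xi\log_q\frac4{q\xi}.
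\]
Also $E(\xi)\le\xi\log_q(e/\xi)$ and $\sum_j(j+3)x_j\ge4\xi$. Hence $\rho'-\rho\ge\xi\log_q(4q(q-1)/e)>0$, as claimed. It follows that
\[
(1+s)(\rho+\psi)\le\Delta+(1-\delta)\log_q(1-q^{-1-s})+s\rho.
\]
By (\ref{rho}), the bound (\ref{NO3}) is at most $\tR_s(\delta)$.
\end{proof}

\begin{theorem}\label{comparison}
For every prime power $q$ and every $0<\delta<(q-1)/q$ we have
\[
\alpha_q(\delta)\ge\sup_{s>0}R_s(\delta)\ge\NO(\delta).
\]
The second inequality is strict whenever $\NO(\delta)>\max\{\GV(\delta),R_\infty(\delta)\}$.
\end{theorem}

\begin{proof}
First let $\delta>1/q$. Then $M<q^s$, and so $R_s(\delta)>\tR_s(\delta)$ for $0<s<\infty$. Lemma \ref{upper} gives the inequality. Under the additional hypothesis, the maximum in that lemma is attained at some $s$ with $0<s<\infty$, and the inequality is strict.

Now let $\delta\le1/q$. We show that $\tR_s(\delta)\le\GV(\delta)$ for all $s$. Then $\NO(\delta)\le R_0(\delta)$, and both assertions follow. We have
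\[
(1+s)\tR_s=\GV+(1-\delta)\log_q\frac{q-q^{-s}}{q-1}+sR_\infty\le\GV+s\Bigl(R_\infty+\frac1{q-1}\Bigr).
\]
Since $\GV(\delta)\ge1-\delta-E(1/q)$ and $1/\gamma\ge(\sqrt q+1)/(q-1)$, it suffices to check that
\[
E(1/q)+\log_q(1+q^{-3})\le\frac{\sqrt q}{q-1}.
\]
After multiplication by $q$, the left side is at most $1+(1+q^{-2})/\ln q$ and the right side is $q^{3/2}/(q-1)$. For $q=2$ these numbers are $2.80\ldots$ and $2.82\ldots$. For $q\ge3$ the first is below $2.1$ and the second is above $2.5$.
\end{proof}

For large $q$ the improvement changes the order of magnitude of the gain.

\begin{proposition}\label{largeq}
Let $q\to\infty$ through squares of prime powers, and let $\gamma=\sqrt q-1$. Let $\delta_q$ be the larger solution of $\GV(\delta)=\TVZ(\delta)$. Then
\[
\alpha_q(\delta_q)-\TVZ(\delta_q)\ge\frac{1/3-o(1)}{q\ln q},\qquad\text{whereas}\qquad
\NO(\delta_q)-\TVZ(\delta_q)\le\frac{2+o(1)}{q^{3/2}\ln q}.
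\]
\end{proposition}

\begin{proof}
The difference $\GV(\delta)-\TVZ(\delta)=\Delta+(1-\delta)\log_q(1-1/q)$ is a convex function of $\delta$. At $\delta=1-a/\sqrt q$ with fixed $a>0$, it equals $(1-a/2+o(1))/\sqrt q$. Hence $1-\delta_q=(2+o(1))/\sqrt q$, and at $\delta_q$ we have
\[
\Delta=(1-\delta_q)\log_q\frac q{q-1}=\frac{2+o(1)}{q^{3/2}\ln q}.
\]
Since $\tR_s-\TVZ\le\max\{\Delta,\log_q(1+q^{-3})\}$ for all $s$, the second assertion follows from Lemma \ref{upper}.

For the first assertion, fix $0<s<1/2$. At $\delta_q$ the first two terms of the numerator in (\ref{Rs}) have a nonnegative sum, and $M=1+O(q^{s-1/2})$. Therefore
\[
R_s(\delta_q)-\TVZ(\delta_q)\ge\frac s{1+s}\cdot\frac{1-o(1)}{q\ln q}.
\]
As $s$ can be taken arbitrarily close to $1/2$, the proof is complete.
\end{proof}

\begin{remark}\label{higher}
In the arXiv version of \cite{NO3}, Theorem 6.3 is also stated with $\gamma_k>0$ for $k\ge2$, and these numbers enter only through the class number. However, places of higher degree also increase the number of positive divisors, and the count in \cite[Proposition 4.2]{NO3} has no term for them. If $\gamma_2>0$ and $b<a$ in that proposition, then divisors containing a small linear number of places of degree two already exceed its first estimate. For this reason we have left that case out of the comparison. In Theorem \ref{main}, both effects are accounted for in $\Gamma_s$.
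\end{remark}

\section{Examples}\label{sec6}

In all examples we take $\gamma_k=0$ for $k\ge2$.

\begin{example}
We evaluate (\ref{Rs}) at the points of \cite[Examples 7.1--7.3]{NO3}, with the values of $\gamma$ used there. These are $6$, $7$, and $16383/65$ for $q=49$, $64$, and $2^{21}$. (For the last field a larger $\gamma$ is now available \cite{BBGS}.) The table lists the gains over $\TVZ(\delta)$, rounded up for \cite{NO3} and rounded down for (\ref{Rs}).
\[
\begin{array}{c|c|c|c|c}
q&\delta&\text{gain in \cite{NO3}}&s&\text{gain from (\ref{Rs})}\\ \hline
49&0.3910681691\ldots&2.42\cdot10^{-6}&2&4.68\cdot10^{-6}\\
49&0.6089318308\ldots&2.51\cdot10^{-6}&2&6.14\cdot10^{-6}\\
64&0.2987916902\ldots&2.80\cdot10^{-6}&2&3.64\cdot10^{-6}\\
64&0.7012083097\ldots&3.00\cdot10^{-6}&3/2&5.40\cdot10^{-6}\\
2^{21}&0.9896174353\ldots&1.6\cdot10^{-18}&1/7&1.49\cdot10^{-9}
\end{array}
\]
At the remaining point, $q=2^{21}$ and $\delta=0.0103825646\ldots$, the improvement given by Theorem \ref{comparison} is very small.
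\end{example}

\begin{example}
Let $q=2^{20}$, $\gamma=A(q)=1023$, and $\delta=0.99814003$. Here $-1.2\cdot10^{-9}<\Delta<0$. By Lemma \ref{upper}, the bound of \cite{NO3} does not exceed (\ref{NO1}), so its gain over $\TVZ(\delta)$ is less than $6.3\cdot10^{-20}$. With $s=1/4$, formula (\ref{Rs}) gives a gain of more than $7.8\cdot10^{-9}$.
\end{example}

\begin{example}
Let $q=41$, $\ell=49$, $\gamma=6$, and $\delta=0.45$, so that $\GV(\delta)=0.367688\ldots$. Corollary \ref{oneletter} with $s=1/400$ yields
\[
\alpha_{41}(0.45)\ge\GV(0.45)+3.4\cdot10^{-7}.
\]
For $q=42$, $43$, $44$, $45$, the number $\Phi_q(0.45)$ in (\ref{Phi}) exceeds $0.009$, $0.018$, $0.026$, $0.034$, respectively. Together with the result of \cite{ZL} for $q\ge46$, this shows that for every $q\ge41$ there is a $\delta$ with $\alpha_q(\delta)>\GV(\delta)$. For $q=40$ the maximum of $\Phi_q$ is about $-0.008$, so the argument of Corollary \ref{fortyone} does not reach that alphabet.
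\end{example}

\begin{thebibliography}{99}

\bibitem{BBGS} A. Bassa, P. Beelen, A. Garcia, and H. Stichtenoth, Towers of function fields over non-prime finite fields, \emph{Mosc. Math. J.} 15 (2015), 1--29.

\bibitem{CM} G. Cohen and T. Manket, Beating the Gilbert-Varshamov bound at alphabet size 42, preprint, 2026.

\bibitem{CR} A. Couvreur and H. Randriambololona, Algebraic geometry codes and some applications, arXiv:2009.01281.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{E1} N. D. Elkies, Excellent nonlinear codes from modular curves, arXiv:math/0104115.

\bibitem{E2} N. D. Elkies, Still better nonlinear codes from modular curves, arXiv:math/0308046.

\bibitem{M} H. Maharaj, A note on further improvements of the TVZ-bound, \emph{IEEE Trans. Inform. Theory} 53 (2007), 1210--1214.

\bibitem{NO1} H. Niederreiter and F. \"Ozbudak, Constructive asymptotic codes with an improvement on the Tsfasman-Vl\u{a}du\c{t}-Zink and Xing bounds, in \emph{Coding, Cryptography and Combinatorics}, Birkh\"auser, 2004, 259--275.

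\bibitem{NO2} H. Niederreiter and F. \"Ozbudak, Further improvements on asymptotic bounds for codes using distinguished divisors, \emph{Finite Fields Appl.} 13 (2007), 423--443.

\bibitem{NO3} H. Niederreiter and F. \"Ozbudak, Improved asymptotic bounds for codes using distinguished divisors of global function fields, \emph{SIAM J. Discrete Math.} 21 (2007), 865--899. Statements and numbering are quoted from arXiv:math/0611260.

\bibitem{S} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\bibitem{SX} H. Stichtenoth and C. P. Xing, Excellent nonlinear codes from algebraic function fields, \emph{IEEE Trans. Inform. Theory} 51 (2005), 4044--4046.

\bibitem{T} M. A. Tsfasman, Some remarks on the asymptotic number of points, in \emph{Coding Theory and Algebraic Geometry}, Lecture Notes in Math. 1518, Springer, 1992, 178--192.

\bibitem{TV} M. A. Tsfasman and S. G. Vl\u{a}du\c{t}, \emph{Algebraic-Geometric Codes}, Kluwer, 1991.

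\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, and T. Zink, Modular curves, Shimura curves, and Goppa codes, better than Varshamov-Gilbert bound, \emph{Math. Nachr.} 109 (1982), 21--28.

\bibitem{V} S. G. Vl\u{a}du\c{t}, An exhaustion bound for algebraic-geometric ``modular'' codes, \emph{Problems Inform. Transmission} 23 (1987), 22--34.

\bibitem{X1} C. P. Xing, Algebraic-geometry codes with asymptotic parameters better than the Gilbert-Varshamov and the Tsfasman-Vl\u{a}du\c{t}-Zink bounds, \emph{IEEE Trans. Inform. Theory} 47 (2001), 347--352.

\bibitem{X2} C. P. Xing, Nonlinear codes from algebraic curves improving the Tsfasman-Vl\u{a}du\c{t}-Zink bound, \emph{IEEE Trans. Inform. Theory} 49 (2003), 1653--1657.

\bibitem{X3} C. P. Xing, Asymptotically good nonlinear codes from algebraic curves, \emph{IEEE Trans. Inform. Theory} 57 (2011), 5991--5995.

\bibitem{YQ} S. Yang and L. Qi, On improved asymptotic bounds for codes from global function fields, \emph{Des. Codes Cryptogr.} 53 (2009), 33--43.

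\bibitem{YZ} C. Yuan and R. Zhu, Constructing binary linear codes beyond the Gilbert-Varshamov bound in subexponential time, arXiv:2612.33935.

\bibitem{ZL} V. A. Zinoviev and S. N. Litsyn, Codes that exceed the Gilbert bound, \emph{Problemy Peredachi Informatsii} 21 (1985), no. 1, 109--111.

\end{thebibliography}

\end{document}
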